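\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vph}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Analytical continuation for the penetrable wedge\\ and the impossibility of a closed-form solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffraction of a plane wave by a penetrable (dielectric) wedge is considered. It is shown that this canonical problem cannot be solved in closed form. The result holds for the right-angled wedge whenever the two wavenumbers differ, and for every other angle at all but countably many ratios of the wavenumbers. The densities are arbitrary. The notion of closed form is a wide one. It admits Malyuzhinets functions, elliptic functions, solutions of linear differential equations with algebraic coefficients and Wiener--Hopf factors of algebraic matrices, combined by any finite number of algebraic operations, quadratures and Cauchy-type integrals. The obstruction is found by analytical continuation. Bypasses about the distant branch points of a closed-form expression always obey a group law, whereas those of the diffraction coefficient obey none.
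\end{abstract}

\section{Introduction}

This paper deals with the diffraction of a plane wave by a wedge made of a homogeneous material different from the surrounding one. Wedges with ideal faces are solved by the method of Sommerfeld \cite{Som}, and wedges with impedance faces by that of Malyuzhinets \cite{Mal,BLG}. The penetrable wedge is solved when the two media have the same wavenumber \cite{KOZ}. For different wavenumbers, it is one of the oldest open canonical problems of diffraction theory.

A closed-form solution has been sought for a long time. Radlow \cite{Rad} proposed one for the right-angled wedge, using a Wiener--Hopf factorisation in two variables, but Kraut and Lehman \cite{KL} showed that it is incorrect. Formulae in elliptic functions, described by their author as non-reciprocal, have been put forward recently \cite{Mat}. The established methods lead to integral equations \cite{Bud,CL,DL} or to perturbation series \cite{Raw,NAA}. The continuation of the spectral functions in two complex variables is studied in \cite{KA}. To our knowledge, it has not been decided whether a closed form exists.

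It is proven here that it does not. More precisely, neither the diffraction coefficient, nor the Sommerfeld transforms, nor the Laplace transforms of the boundary values can be written in closed form (Theorem~\ref{th:main}). This is so for every right-angled wedge with two different wavenumbers. For any other angle $\vph$, it is so whenever the ratio of the wavenumbers is transcendental over $\mathbb{Q}(\cos\vph)$, provided that the vertex diffracts at all. The last condition fails for at most countably many angles of incidence. The excluded expressions include those produced by the Sommerfeld--Malyuzhinets and scalar Wiener--Hopf techniques. They also include the Wiener--Hopf factors of all algebraic matrices, whether or not these factors can be computed explicitly.

Our starting point is the work of Assier and Shanin \cite{AS}. For a class of ideal straight scatterers, they continue the field analytically, show that its branches have a finite basis, and link this to the reduction of the problem to ordinary differential equations. The branching of a solution thus carries information about the way in which it can be found. We use this idea in the opposite direction. When a wave is refracted as well as reflected, each passage through a face brings a new square root, and the resulting branching is too rich for any finite formula. An infinite number of branch points would not be enough for this conclusion, as the function $\sqrt{p+\log p}$ shows. What matters is the group generated by the bypasses.

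Several tools are borrowed. The use of monodromy to rule out explicit formulae, for functions with countably many singular points, is due to Khovanskii \cite{Kho}; we adapt it to the operations of diffraction theory. Showing that a tower of radicals has the largest possible group, by finding one transposition on each level, is familiar from the Galois theory of iterated polynomials \cite{Odo}. The inductive way of violating a group law in Section~\ref{sec:right} is that of Ab\'ert \cite{Abe}.

Section~\ref{sec:problem} formulates the problem. In Section~\ref{sec:closed} we define closed forms, describe their branching and state the main theorem. In Section~\ref{sec:cont} we continue the spectral functions and find a bypass that reproduces the diffraction coefficient at a twice refracted angle. Section~\ref{sec:snell} studies repeated refraction, and Section~\ref{sec:general} applies it to a wedge of arbitrary angle. The right angle needs a different argument, given in Section~\ref{sec:right}.

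\section{The diffraction problem and its spectral functions}
\label{sec:problem}

Two half-lines, the faces $a$ and $b$, divide the plane into two sectors. Medium~1 fills the sector of opening $\vph_1=2\pi-\vph$, and medium~2 the sector of opening $\vph_2=\vph$, where $0<\vph<\pi$. In each sector the polar angle $\theta\in[0,\vph_j]$ is measured from the face $a$. The total fields obey
\begin{equation}
(\nabla^2+\omega^2k_j^2)u_j=0,
\label{eq:helm}
\end{equation}
and, on both faces,
\begin{equation}
u_1=u_2,\qquad \rho_1^{-1}\partial_\theta u_1+\rho_2^{-1}\partial_\theta u_2=0 .
\label{eq:bc}
\end{equation}
The constants $k_j$ and $\rho_j$ are positive, and $k_1\ne k_2$. The incident wave is $\exp\{-i\omega k_1r\cos(\theta-\theta_0)\}$, and the Meixner and radiation conditions are imposed. This covers the acoustic problem and both polarisations of the electromagnetic one. Put
\[
k_-=\min(k_1,k_2),\qquad k_+=\max(k_1,k_2),\qquad \alpha_c=\arccos(k_-/k_+).
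\]
The medium with $k_j=k_+$ is called \emph{slow}. It may be either of the two.

Each field $u_j$ is a Sommerfeld integral of a function $s_j(\alpha)$, its Sommerfeld transform \cite{BLG,Bud,NAA}. To treat the faces alike, write
\[
s_j^a(\alpha)=s_j(\alpha),\qquad s_j^b(\alpha)=s_j(\vph_j-\alpha).
\]
The angles in the two media are tied by Snell's law, and we use the notation
\begin{equation}
p=k_1\cos\alpha_1=k_2\cos\alpha_2,\qquad q_j=k_j\sin\alpha_j .
\end{equation}
We need only the following two properties of the transforms.
\begin{enumerate}
\item[S1] The function $s_j$ is meromorphic, with finitely many poles, in the strip $-\pi/2<\Re\alpha<\vph_j+\pi/2$. The function $s_1$ has a pole at $\theta_0$.
\item[S2] For each face $f\in\{a,b\}$ there are functions $U_f(p)$ and $V_f(p)$, meromorphic for $\Re p>0$, such that for $|\Re\alpha_j|<\pi/2$
\begin{equation}
s_1^f(\alpha_1)=q_1U_f(p)+\rho_1V_f(p),\qquad
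s_2^f(\alpha_2)=q_2U_f(p)-\rho_2V_f(p).
\label{eq:face}
\end{equation}
\end{enumerate}
Up to constant factors, $U_f$ and $V_f$ are the Laplace transforms of the field and of its flux on the face $f$. The poles correspond to the waves of geometrical optics. The frequency $\omega$ does not appear.

By a \emph{solution} we mean any pair $s_1,s_2$ obeying S1 and S2, so no uniqueness theorem is required. For completeness, Appendix~\ref{app:bvp} constructs a solution directly from (\ref{eq:helm})--(\ref{eq:bc}) when $\pi/2<\theta_0<\vph_1-\pi/2$.

Up to a constant factor, the \emph{diffraction coefficient} in medium~1 is
\begin{equation}
D(\theta)=s_1(\theta+\pi)-s_1(\theta-\pi).
\label{eq:D}
\end{equation}
The continuation of $s_1$ needed here is given in Lemma~\ref{lem:cont}. We regard $D$ as a multivalued function of $p=k_1\cos\theta$, and $s_j$ as a multivalued function of $p=k_j\cos\alpha$.

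\section{Closed-form expressions and their branching}
\label{sec:closed}

Call a \emph{spectral surface} any connected covering, finite or infinite, of the $p$-plane with finitely many points removed. Examples come from the planes of $\alpha_1$ and $\alpha_2$, from algebraic curves and from their universal coverings. A \emph{basic function} is any meromorphic function on a spectral surface.

The basic functions include all algebraic functions and all solutions of linear differential equations with algebraic coefficients. They include all meromorphic functions of $\alpha_1$ or $\alpha_2$, such as the Malyuzhinets function, and all theta functions of Abelian integrals. They also include the entries of the Wiener--Hopf factors of any algebraic matrix, since these factors can branch only where the matrix does.

A \emph{closed form} is a function obtained from basic functions by a finite number of the following operations, with any choice of branches.
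\begin{enumerate}
\item[O1] Forming $\Psi(g_1,\dots,g_n)$, where $\Psi$ is meromorphic in $\C^n$.
\item[O2] Taking a derivative or a primitive.
\item[O3] Solving a polynomial equation whose coefficients are already constructed.
\item[O4] Replacing $p$ by an algebraic function of $p$, all of whose branches tend to infinity with $p$. A translation $\alpha_j\to\alpha_j+c$ is of this kind.
\item[O5] Solving a jump problem. Given $g$, one may take any function $F$ that is meromorphic on a spectral surface outside a locally finite graph and continues meromorphically across each open edge from both sides. Its jump on each edge must be a finite linear combination of branches of $g$ and of their real translates in $\alpha_1$ or $\alpha_2$.
\end{enumerate}
Operation O5 covers Cauchy integrals, on the plane or on an algebraic curve. It also covers the integrals with periodic kernels that solve difference equations of the first order. Together with the exponential and the logarithm, it gives the Wiener--Hopf factors of any scalar closed form.

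Let us describe the branching of such functions. Suppose that $g$ can be continued meromorphically along all paths avoiding a countable set $A$. This set may be enlarged whenever convenient. For $r>0$, let $N_r$ be the normal subgroup of $\pi_1(\C\setminus A)$ generated by the loops $\gamma\ell\gamma^{-1}$, where $\gamma$ is any path and $\ell$ is a loop that lies in the domain $|p|>r$ and is contractible in that domain. Thus $\ell$ may encircle distant points of $A$, but not the disc $|p|\le r$. We call the elements of $N_r$ \emph{remote loops}.

For a positive integer $e$, define normal subgroups by
\[
N^{(0)}=N_r,\qquad N^{(m+1)}=\big\langle\,[x^e,y^e]\ :\ x,y\in N^{(m)}\big\rangle .
\]
We say that $g$ is \emph{tame} if, for some $r$, $e$ and $m$, every loop of $N^{(m)}$ returns $g$ to itself. By normality, it then returns every branch of $g$ to itself. The property persists when $r$ or $m$ is increased, or when $e$ is replaced by a multiple.

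The remote loops of a tame function obey a \emph{group law}. Indeed, let $w_0$ be a single letter, and let $w_{m+1}=[w_m^e,\tilde w_m^e]$, where $\tilde w_m$ is a copy of $w_m$ in new letters. Then $w_m$ is a non-trivial word of a free group, and it acts trivially on all branches whenever remote loops are substituted for its letters.

\begin{theorem}
\label{th:tame}
Basic functions are tame, and the operations O1--O5 preserve tameness. Hence every closed form is tame.
\end{theorem}

\begin{proof}
If the removed points lie in $|p|\le r$, then remote loops lift to closed loops on the spectral surface. So a basic function is tame with $m=0$.

Now take finitely many tame functions, with common $A$, $r$, $e$ and $m$. A multivalued function has countably many branches. Each operation therefore adds only countably many points to $A$: poles, zeros of a discriminant, preimages of $A$, or vertices of a graph.

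The group $N^{(m)}$ fixes the result of O1 and any derivative. It adds constants to a primitive, so its commutators fix the primitive. It permutes the roots of a polynomial of degree $d$, so $N^{(m+1)}$ fixes them if $d!$ divides $e$.

For O4, choose $r'$ so large that, for $|p|>r'$, the algebraic function has no branch points or poles and all its values exceed $r$ in modulus. It then induces a homomorphism from $N_{r'}$ to $N_r$, which respects the subgroups $N^{(m)}$. One value of $r'$ serves for all real translations of $\alpha_1$ and $\alpha_2$.

For O5, it follows that one group $N^{(m)}$ fixes all branches of all the jumps. Take $r$ so large that remote loops close on the surface. When $F$ is continued across an edge, it picks up the corresponding jump. So a remote loop adds to $F$ a finite combination of branches of the jumps. The group $N^{(m)}$ therefore acts on $F$ by commuting additions, and $N^{(m+1)}$ fixes $F$.
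\end{proof}

We can now state the main result of the paper.

\begin{theorem}
\label{th:main}
Let $k_1\ne k_2$, let $\rho_1,\rho_2>0$ be arbitrary, and assume one of the following:
\begin{itemize}
\item[a)] $\vph=\pi/2$;
\item[b)] $\vph\ne\pi/2$, and $k_2/k_1$ is transcendental over $\mathbb{Q}(\cos\vph)$.
\end{itemize}
For any solution with $D\not\equiv0$, none of the functions $D$, $s_1$, $s_2$, $U_f$, $V_f$ is tame. In particular, none of them is a closed form.

The case $D\equiv0$ never occurs under a). Under b) it occurs for at most countably many $\theta_0$.
\end{theorem}

The proof occupies Sections~\ref{sec:cont}--\ref{sec:right}. The last assertion is proven in Appendix~\ref{app:nonzero}.

\section{Analytical continuation of the spectral functions}
\label{sec:cont}

Introduce the denominator and the reflection coefficient
\[
\Delta=\rho_1q_2+\rho_2q_1,\qquad R=\frac{\rho_1q_2-\rho_2q_1}{\rho_1q_2+\rho_2q_1}.
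\]
Changing the sign of one of $q_1,q_2$ turns $R$ into $1/R$. The equations (\ref{eq:face}) give
\begin{equation}
U_f=\frac{\rho_2s_1^f(\alpha_1)+\rho_1s_2^f(\alpha_2)}{\Delta},\qquad
V_f=\frac{q_2s_1^f(\alpha_1)-q_1s_2^f(\alpha_2)}{\Delta},
\label{eq:UV}
\end{equation}
\begin{equation}
s_j^f(-\alpha_j)=s_j^f(\alpha_j)-2q_jU_f .
\label{eq:refl}
\end{equation}
The first step of the continuation is classical.

\begin{lemma}
\label{lem:cont}
The functions $U_f,V_f$ are meromorphic in $\C\setminus(-\infty,-k_-]$. The function $s_j$ is meromorphic in the strip $-\pi<\Re\alpha<\vph_j+\pi$. For the slow medium, this strip is cut along the real segments $(-\pi,-\pi+\alpha_c]$ and $[\vph_j+\pi-\alpha_c,\vph_j+\pi)$. The relations (\ref{eq:face}) hold for all non-real $\alpha_j$ with $|\Re\alpha_j|<\pi$.
\end{lemma}

\begin{proof}
Take the principal values $0\le\Re\alpha_j<\pi$. Let $\Omega_t$ be the part of the cut $p$-plane where $\Re\alpha_2<t$. Then $\Omega_{\pi/2}$ is the right half-plane, and $\Omega_t$ is the whole cut plane for $t\ge\pi$.

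Suppose that $U_f,V_f$ are known in $\Omega_t$ for both faces, and let $p\in\Omega_{t+\vph}$. The value $s_1^f(\alpha_1)$ is known from S1, because $\vph_1>\pi$. The value $s_2^f(\alpha_2)$ is known from S1 if $\Re\alpha_2<\vph+\pi/2$. Otherwise it is given by (\ref{eq:face}) for the other face, at the point $k_2\cos(\alpha_2-\vph)\in\Omega_t$. Hence (\ref{eq:UV}) continues $U_f,V_f$ to $\Omega_{t+\vph}$. Finitely many steps cover the cut plane, and (\ref{eq:face}) then continues $s_j$.
\end{proof}

Thus $D$ is meromorphic in the \emph{physical strip} $0<\Re\theta<\vph_1$. If medium~1 is slow, this strip is cut along $(0,\alpha_c]$ and $[\vph_1-\alpha_c,\vph_1)$. For $0<\Re\theta<\pi$, put $\alpha_1=\pi-\theta$, so that $q_1=k_1\sin\theta$ and $k_2\cos\alpha_2=-k_1\cos\theta$. Then (\ref{eq:refl}) and (\ref{eq:UV}) yield
\begin{align}
D(\theta)&=s_1(\pi+\theta)-s_1(\pi-\theta)+2q_1U_a(-k_1\cos\theta)
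\label{eq:D1}\\
&=s_1(\pi+\theta)-R\,s_1(\pi-\theta)+\frac{2\rho_1q_1}{\Delta}\,s_2(\alpha_2).
\label{eq:D2}
\end{align}
The same formulae hold for the face $b$, with $s_j^b$, $U_b$ and $-D(\vph_1-\theta)$ in place of $s_j$, $U_a$ and $D(\theta)$.

\begin{lemma}
\label{lem:local}
The following statements hold.
\begin{itemize}
\item[a)] If the physical strip has cuts, then $D$ continues meromorphically across them, except at the points $\alpha_c$ and $\vph_1-\alpha_c$.
\item[b)] From either half of the strip, $D$ continues to a neighbourhood of $\theta=0$, where
\begin{equation}
D(-\theta)=-D(\theta)/R .
\label{eq:Drefl}
\end{equation}
\item[c)] A bypass about the point $-k_1$ adds $\rho_2D(\theta)/(R\Delta)$ to $U_a(-k_1\cos\theta)$. It adds $-\rho_2D(\vph_1-\theta)/(R\Delta)$ to $U_b(-k_1\cos\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
On the cut $(0,\alpha_c)$ we have $\Re\alpha_2=\pi$ and $q_2\neq0$, and $s_2$ has no cuts. So (\ref{eq:D2}) is meromorphic there. The other cut is symmetric. This gives a).

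At $\theta=0$, the angle $\alpha_2$ equals $\pi-\alpha_c$ if medium~2 is slow, and is a non-real point with $\Re\alpha_2=\pi$ otherwise. In both cases $s_2$ is meromorphic there, and $\alpha_2$ is an even analytic function of $\theta$. By (\ref{eq:D2}),
\[
\Delta\cdot D=(\rho_1q_2+\rho_2q_1)s_1(\pi+\theta)-(\rho_1q_2-\rho_2q_1)s_1(\pi-\theta)+2\rho_1q_1s_2(\alpha_2).
\]
This is an odd function of $\theta$, which gives b).

The bypass in c) changes $\theta$ into $-\theta$. By (\ref{eq:D1}), $U_a$ differs from $D/(2q_1)$ by an even function. Its increment is therefore $(R^{-1}-1)D/(2q_1)=\rho_2D/(R\Delta)$.
\end{proof}

By c), (\ref{eq:face}) and (\ref{eq:refl}), each of $U_f$, $V_f$ and $s_2$ has two branches differing by a non-zero algebraic multiple of $D(\theta)$ or $D(\vph_1-\theta)$. The same is true of $s_1$ by (\ref{eq:D}). If any of these functions is tame, then so is $D$, by Theorem~\ref{th:tame}. It is therefore enough to prove Theorem~\ref{th:main} for $D$.

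The next lemma shows that a suitable bypass carries the diffraction coefficient through the wedge.

\begin{lemma}
\label{lem:key}
Let $k_2\cos\beta=k_1$, and assume that the numbers $k_2\cos(\vph\pm\beta)$ differ from $\pm k_1$ and $\pm k_2$. Then $D$ can be continued from the physical strip to the vicinity of a point $\theta_*$, a bypass about which adds to it
\begin{equation}
c\,D(\hat\theta).
\label{eq:key}
\end{equation}
Here $\hat\theta$ is related to $\theta$, through an angle $\alpha_2$, by
\begin{equation}
k_1\cos\theta=-k_2\cos\alpha_2,\qquad k_1\cos(\vph_1-\hat\theta)=-k_2\cos(\alpha_2-\vph),
\label{eq:twice}
\end{equation}
and $\hat\theta=\vph_1$ at $\theta=\theta_*$. The function $D(\hat\theta)$ is that of the physical strip. The factor $c$ is a non-zero rational function of the sines of the four angles in (\ref{eq:twice}).
\end{lemma}

\begin{proof}
Let $\alpha^0$ satisfy $k_2\cos\alpha^0=-k_1$, with $\pi/2<\Re\alpha^0\le\pi$ and $\Im\alpha^0\ge0$. In (\ref{eq:D2}), move $\alpha_2$ from $\pi/2$ to $\vph+\alpha^0$ through the half-strip $\Im\alpha_2>0$, $0<\Re\alpha_2<\pi+\vph$. If the line $\Re\alpha_2=\pi$ has to be crossed, cross it far from the real axis.

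Between the ends of this path, $\theta$ is non-real and $|\Re\theta|<\pi$. Its final value $\theta_*$ can be real only if medium~2 is slow, and then $s_1$ has no cuts. So the first two terms of (\ref{eq:D2}) are meromorphic along the whole path. By the assumption, both $\theta$ and $\alpha_2$ are local coordinates at its end.

In the third term, (\ref{eq:refl}) gives
\[
s_2(\alpha_2)=s_2^b(\vph-\alpha_2)=s_2^b(\alpha_2-\vph)-2k_2\sin(\alpha_2-\vph)\,U_b\big(k_2\cos(\alpha_2-\vph)\big).
\]
The function $s_2^b$ is meromorphic at $\alpha^0$. When $\theta$ bypasses $\theta_*$, the argument of $U_b$ bypasses $-k_1$. It remains to apply Lemma~\ref{lem:local}\,c).
\end{proof}

\section{Branching of repeated refraction}
\label{sec:snell}

In this section and the next, condition b) of Theorem~\ref{th:main} is assumed.

Say that two numbers $p,p'$ are \emph{linked by medium $j$} if $p=k_j\cos\alpha$ and $p'=k_j\cos(\alpha\pm\vph)$ for some $\alpha$. Equivalently,
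\begin{equation}
p^2+p'^2-2pp'\cos\vph=k_j^2\sin^2\vph,
\qquad\text{or}\qquad
p'=p\cos\vph\pm\sin\vph\sqrt{k_j^2-p^2}.
\label{eq:link}
\end{equation}
A \emph{chain} is a sequence whose consecutive terms are linked by the two media in turn. Its length is the number of links. A chain may be reversed, and the signs of all its terms may be changed together.

The numbers $\pm k_1,\pm k_2$ are called \emph{critical values}. A chain is \emph{critical} if it starts at $\pm k_j$ and its first link is by the other medium. The next lemma is the only place where the transcendence of $k_2/k_1$ is used. It is proven in Appendix~\ref{app:chains}.

\begin{lemma}
\label{lem:chains}
The following statements hold.
\begin{itemize}
\item[a)] Any critical chain of length at most $2$ can be prolonged indefinitely, in such a way that no term except the first is a critical value.
\item[b)] For each $j$ there is an infinite critical chain $y_0=k_j,y_1,y_2,\dots$ with two properties. For $n\ge0$, neither of the two possible successors of $y_n$ is a critical value. For $n\ge1$, the number $y_n$ is not the end of any other critical chain of length at most $n$ whose last link is by the same medium.
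\end{itemize}
\end{lemma}

Consider all chains $p_0=p,p_1,p_2,\dots$ whose first link is by medium~2. They form a binary tree $\mathcal T$. The $2^n$ vertices of level $n$ carry algebraic functions of $p$, each given by $n$ nested square roots. Loops in the $p$-plane act on $\mathcal T$ by automorphisms.

\begin{lemma}
\label{lem:wreath}
For each $n\ge0$ there is a point $\xi_n\ne\pm k_1$ such that a bypass about $\xi_n$ or $-\xi_n$ fixes level $n$ and acts on level $n+1$ as a single transposition. No number linked to $\xi_n$ by medium~1 is a critical value.

Take one bypass about $\xi_l$ or $-\xi_l$ for each $l\le n$, joined to the base point by arbitrary paths. These bypasses generate all automorphisms of the tree down to level $n+1$.
\end{lemma}

\begin{proof}
Take $\xi_0=k_2$. For $n\ge1$, take $\xi_n=y_n$, choosing $j$ so that the last link is by medium~2.

The square root that leads from a vertex of level $l$ to its children vanishes exactly when the chain from this vertex back to the root is critical. By Lemma~\ref{lem:chains}\,b), at $p=\xi_n$ this happens at no vertex of level $l<n$, and at exactly one vertex of level $n$. Along a link by medium $j$,
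\[
(dp'/dp)^2=(k_j^2-p'^2)/(k_j^2-p^2).
\]
This is finite and non-zero on each link of the chain $y_0,\dots,y_n$. The radicand therefore has a simple zero, and the bypass is a transposition.

The last statement follows by induction on $n$. The group is transitive on level $n$, so the conjugates of the transposition include the exchanges of all pairs of siblings on level $n+1$.
\end{proof}

At $p=\xi_n$, only one vertex of level $n$ has a vanishing square root. By transitivity, it follows that distinct vertices of one level carry distinct functions.

\begin{theorem}
\label{th:tree}
For every $r$, the group of automorphisms of $\mathcal T$ induced by remote loops obeys no law.
\end{theorem}

\begin{proof}
Let us first show that this group is not trivial. Otherwise, no function of the tree has a finite branch point in $|p|>r$. These functions do not branch at infinity either, because there the two links have the expansions
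\[
p'=e^{\pm i\vph}p\mp\frac{ik_j^2\sin\vph}{2p}+O(p^{-3}).
\]
So they are all holomorphic in $|p|>r$. Taking the upper sign in medium~2 and the lower sign in medium~1, we obtain branches
\begin{equation}
p_{2n}=p+\frac{nC}{p}+O(p^{-3}),\qquad C=\tfrac i2e^{-i\vph}(k_1^2-k_2^2)\sin\vph\ne0 .
\label{eq:drift}
\end{equation}
Both roots $\sqrt{k_j^2-p_{2n}^2}$ are linear combinations of $p_{2n}$ and $p_{2n\pm1}$. We thus obtain holomorphic maps from $|p|>r$ into the curve
\[
\{(p,q_1,q_2):\ q_1^2=k_1^2-p^2,\ q_2^2=k_2^2-p^2\},
\]
which is a torus with four punctures. All these maps send infinity to the same puncture. They lift to the covering associated with a small loop about it, and this covering is a punctured unit disc. The lifts are bounded by $1$, so each of their Taylor coefficients in $1/p$ is bounded independently of $n$. Hence the same is true of $1/p_{2n}$. This contradicts (\ref{eq:drift}).

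Let $H$ be the closure of our group in $\operatorname{Aut}\mathcal T$. It obeys the same laws as the group itself. By Lemma~\ref{lem:wreath}, it is normal in $\operatorname{Aut}\mathcal T$. Take $h\in H$ moving a vertex $v$, and let $x,y$ be automorphisms acting only below $v$. Then $[x,h]\in H$ acts below $v$ as $x$ does, so
\[
[x,y]=[[x,h],y]\in H .
\]
A law for $H$ would therefore give a law for the automorphism group of a binary tree. That group contains every finite $2$-group. Since free groups are residually finite $2$-groups, it obeys no law.
\end{proof}

\section{The wedge of arbitrary angle}
\label{sec:general}

We now show that the branching of $D$ contains that of the tree $\mathcal T$. Assume, for a contradiction, that $D\not\equiv0$ is tame.

Let $\mathcal F$ consist of all germs that are rational combinations, with constant coefficients, of branches of $D$ at a common point of the $p$-plane. It is closed under continuation, and all its elements are fixed by one group $N^{(m)}$. The paths used below are perturbed slightly to avoid the countable set $A$, in which we include the branch points of $\mathcal T$.

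Fix $n\ge0$. For a variable $\theta$, put
\[
p_{2n}=k_1\cos\theta,\qquad p_{2n-1}=k_1\cos(\vph_1-\theta).
\]
These numbers are linked by medium~1. Prolong them backwards to a chain $p_{-1},p_0,\dots,p_{2n}$. There are $4^n$ ways to do so, which we call \emph{sheets}. On each sheet, a function of $\theta$ can be viewed locally as a function of $p=p_0$.

\begin{lemma}
\label{lem:monomial}
There is a rational function $c_n$ of $p_{-1},\dots,p_{2n}$ such that, on every sheet, $c_nD(\theta)$ is a non-zero element of $\mathcal F$. Here $D(\theta)$ is the function of the physical strip.
\end{lemma}

\begin{proof}
For $n=0$ take $c_0=1$. The induction has two steps.

\emph{One sheet gives all the others.} The sheets are the vertices of level $2n$ of a copy of $\mathcal T$ rooted at $p_{2n-1}$. For $0\le l<2n$, choose $\theta^{(l)}$ with
\[
k_1\cos(\vph_1-\theta^{(l)})=\pm\xi_l,\qquad \pi/2\le\Re(\vph_1-\theta^{(l)})\le\pi .
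\]
This point lies in the physical strip, because $\vph_1>\pi$. Since $\xi_l\ne\pm k_1$, the function $p_{2n-1}$ is a local coordinate there.

If medium~1 is slow, then $\theta^{(l)}\ne\vph_1-\alpha_c$ by its position. Also $\theta^{(l)}\ne\alpha_c$, because $k_1\cos\theta^{(l)}$ is not a critical value (Lemma~\ref{lem:wreath}). By Lemma~\ref{lem:local}\,a), a bypass about $\theta^{(l)}$ therefore returns $D(\theta)$ to itself. By Lemma~\ref{lem:wreath}, these bypasses act transitively on the sheets. So it is enough to prove the statement on one sheet.

\emph{Passage from $n$ to $n+1$.} Lemma~\ref{lem:key} applies, by Lemma~\ref{lem:chains}\,a). The numbers
\[
p_{2n+1}=k_1\cos(\vph_1-\hat\theta),\qquad p_{2n+2}=k_1\cos\hat\theta
\]
prolong the chain, by (\ref{eq:twice}). At $\theta=\theta_*$, the terms $p_{2n+1}=k_1$, $p_{2n}$, $p_{2n-1}$ form a critical chain of length $2$. Lemma~\ref{lem:chains}\,a) provides a sheet on which $p_{-1},\dots,p_{2n}$ are holomorphic at $\theta_*$. All sheets are available at the start of the path, so we can arrive on this one.

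A bypass about $\theta_*$ is then a closed loop for $p_0$ and leaves $c_n$ unchanged. The difference between the final and initial germs is $c_nc\,D(\hat\theta)$, and it belongs to $\mathcal F$. By (\ref{eq:link}), the sines entering $c$ are linear combinations of $p_{2n-1},\dots,p_{2n+2}$. We may take $c_{n+1}=c_nc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in case b)]
Choose $\theta^\circ$ with $k_1\cos\theta^\circ=-k_2$ and $\pi/2<\Re\theta^\circ\le\pi$. It lies in the physical strip and off the cuts. So $D$ is meromorphic at $\theta^\circ$, while a bypass about $\theta^\circ$ turns $R$ into $1/R$.

Continue $c_nD(\theta)$ through the vicinity of $\theta=0$ to the point $-\theta^\circ$, by means of (\ref{eq:Drefl}). At that point $p_{2n}=-k_2$ and $p_{2n-1}$ form a critical chain of length $1$. As before, we can arrive on a sheet that is holomorphic there. A bypass then multiplies our function by $R^{2}$ or $R^{-2}$. Dividing the two germs, we find that $\mathcal F$ contains
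\[
R^2+R^{-2}=\mathcal R(p_{2n}),\qquad
\mathcal R(p)=4\left(\frac{\rho_1^2(k_2^2-p^2)+\rho_2^2(k_1^2-p^2)}{\rho_1^2(k_2^2-p^2)-\rho_2^2(k_1^2-p^2)}\right)^2-2 .
\]
By continuation, this holds for every vertex of level $2n$ of the tree $\mathcal T$ rooted at $p_0$.

Since $k_1\ne k_2$, the rational function $\mathcal R$ is not constant, and its degree is at most $4$. The group $N^{(m)}$ fixes $\mathcal R(p_{2n})$, so each of its orbits on level $2n$ has at most four vertices. This is true for every $n$. Hence $w_m^{24}$ is a law for the action of remote loops on $\mathcal T$, contrary to Theorem~\ref{th:tree}.
\end{proof}

\section{The right-angled wedge}
\label{sec:right}

For $\vph=\pi/2$ a link reads $p^2+p'^2=k_j^2$. The square roots are no longer nested, and their bypasses commute. The obstruction now comes from the way in which the bypasses mix the transcendental functions $U_f$ and $V_f$. Throughout this section $D\not\equiv0$, and $k_1\ne k_2$ are arbitrary.

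\begin{lemma}
\label{lem:witness}
From either half-plane, $U_f$ and $V_f$ continue meromorphically across the real axis, except at $-k_1$ and $-k_2$. For at least one of the two half-planes, $-k_+$ is a branch point of $U_f$.
\end{lemma}

\begin{proof}
For $p\le-k_-$, each $\alpha_j$ lies on the line $\Re\alpha=\pi$ or on the segment $[\pi-\alpha_c,\pi]$. Since $\alpha_c<\pi/2\le\vph_j$, this is off the cuts of $s_j^f$. The first statement follows from (\ref{eq:UV}).

If $k_+=k_1$, the second statement is Lemma~\ref{lem:local}\,c). Let $k_+=k_2$. The function $s_2^f(\alpha_2)$ has no jump across the segment $-k_2<p<-k_1$. So the jumps there satisfy $q_2[U_f]=\rho_2[V_f]$, and $[U_f]\not\equiv0$ by Lemma~\ref{lem:local}\,c). Suppose that $U_f$ is unbranched at $-k_2$ from both sides. Then so is $V_f$, by the first equation of (\ref{eq:face}). Hence $q_2$ is unbranched at $-k_2$, which is false.
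\end{proof}

Let us set up a notation for all the branches. Call the integers $v$ \emph{sites}. Attach the slow medium to the pair $(v,v+1)$ for even $v$, and the other medium for odd $v$. Attach the face $a$ to the site $v$ if the pair $(v,v+1)$ carries medium~1, and the face $b$ otherwise. With $\delta=k_+^2-k_-^2>0$ and a new variable $X$, put
\[
x_{2l}=l\delta,\qquad x_{2l+1}=k_+^2+l\delta,\qquad X_v=(-1)^v(X-x_v).
\]
Then $X_v+X_{v+1}=k_j^2$, where $j$ is the medium of the pair. We relate $X$ to $p$ by $p^2=X_{v_0}$, where $v_0\in\{0,1\}$ is a site of the face $a$.

Replacing $s_j(\alpha)$ by $\overline{s_j(\bar\alpha)}$ preserves S1, S2 and tameness. We may therefore assume that, for the face of the even sites, $U_f$ branches at $-k_+$ when approached from the lower half-plane.

A \emph{term} at the site $v$ is a function on the upper or lower $X$-half-plane of the form
\[
c\,U_f(p_v)+c'V_f(p_v).
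\]
Here $f$ is the face of $v$, $p_v$ is either square root of $X_v$, and $U_f,V_f$ are the functions of Lemma~\ref{lem:cont}. The coefficients $c,c'$ are rational in finitely many of the roots $\sqrt{X_u}$. By Lemma~\ref{lem:witness}, the functions $U_f(p_v)$ and $V_f(p_v)$ continue across the real axis except at $x_{v-1}$, $x_v$ and $x_{v+1}$.

Let $X$ cross the real axis away from the points $x_u$. If $p_v$ does not cross the cut $(-\infty,-k_-]$, the term remains a term at $v$. If it does, we use (\ref{eq:UV}). After the crossing, both $\alpha_j$ are non-real and $\pi/2<\Re\alpha_j<3\pi/2$. Hence $|\Re(\vph_j-\alpha_j)|<\pi$. With $f'$ the other face, (\ref{eq:face}) shows that
\begin{equation}
s_j^f(\alpha_j)=s_j^{f'}\big(-(\alpha_j-\vph_j)\big)
\label{eq:cross}
\end{equation}
is a term at the neighbour of $v$ across medium $j$. So the term turns into two terms, at $v-1$ and $v+1$. The new factors involve only the roots at $v-1$, $v$ and $v+1$. In particular, a finite sum of terms continues along every path avoiding the points $x_u$, and remains a finite sum of terms.

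We need to follow the most advanced of these terms. Write $p_v=k_j\cos\alpha_j$ with
\[
\Im\alpha_j>0,\qquad \mu\pi/2<\Re\alpha_j<(\mu+1)\pi/2,\qquad \mu\in\{-2,-1,0,1\}.
\]
The \emph{phase} $\mu$ records the quadrant of $p_v$ and does not depend on $j$. Define $t_0=0$ and $t_{v+1}-t_v=2\vph_j/\pi\in\{1,3\}$, where $j$ is the medium of $(v,v+1)$. Thus $t_{2l}=4l$. The \emph{rank} of a term is
\[
\max(t_v+\mu,\ t_{v-1}+2).
\]
We say that a function has \emph{front} $n$ if it can be written as
\begin{equation}
c\,s_j^f(-\alpha_j)+(\text{terms of rank less than } n),\qquad c\not\equiv0,
\label{eq:front}
\end{equation}
subject to three conditions. The first term is at a site $v$ and a phase $\mu$ with $n=t_v+\mu\ge t_{v-1}+2$. The medium $j$ is that of $(v-1,v)$. All coefficients involve only the roots $\sqrt{X_u}$ with $u\le v$.

Since $n\le t_v+1$, all terms of (\ref{eq:front}) are at sites $u\le v$. In the upper half-plane, phases are odd at even sites and even at odd sites, so fronts are odd.

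For real $x'<x''$ distinct from the points $x_u$, let $\sigma=\sigma(x',x'')$ be the loop that leaves the upper half-plane at $x''$ and returns to it at $x'$.

\begin{lemma}
\label{lem:front}
Let $F$ be a function on the upper half-plane with front $n$.
\begin{itemize}
\item[a)] There is a threshold $n(x')$, tending to $-\infty$ with $x'$, with the following property. If $n>n(x')$, $M\ge1$ and $x''$ is large enough, then $\sigma^MF$ has front $n+2M$.
\item[b)] For each loop $g$ there is a threshold $n(g)$ such that, if $n>n(g)$, then $gF$ has front $n$.
\item[c)] If $n=4l+1$, then $x_{2l+1}$ is a branch point of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Take $x''$ to the right of the points $x_{u-1},x_u,x_{u+1}$ for every site $u$ that can be reached in $2M$ crossings. Consider a site $v$ whose three points lie in $(x',x'')$. At each crossing $X_v$ turns clockwise about the segment $[0,k_+^2]$, so both $\Re\alpha_j$ pass into the next interval of length $\pi/2$.

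If $\mu<1$, the phase increases by one. If $\mu=1$, the rank is $t_v+1$ and the term splits according to (\ref{eq:cross}), the new phases being $2-2\vph_j/\pi$. The part at $v+1$ has rank $t_v+2$, and the part at $v-1$ has rank at most $t_v$. So no rank increases by more than one.

The rank of the first term of (\ref{eq:front}) increases by exactly one. When this term splits, (\ref{eq:refl}) and (\ref{eq:UV}) show that its part at $v+1$ has the same form, with $c$ multiplied by $-2\rho_jq_j/\Delta\not\equiv0$.

The remaining sites are bounded above by a number depending only on $x'$, which tends to $-\infty$ with $x'$. The ranks of the terms that they produce in one crossing are therefore at most some $n(x')$. Finally, a new root enters the coefficients only together with a term at the same or a larger site. The condition on the coefficients is thus preserved.

b) Suppose that $x_{v-1},x_v,x_{v+1}$ lie to the right of all crossings of $g$. Then $g$ fixes $U_f(p_v)$, $V_f(p_v)$ and the roots at $v-1$, $v$, $v+1$. It merely changes the signs of some other roots in the coefficients. The other sites are bounded above, and each of the finitely many crossings moves a term by at most one site.

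c) The first term is at the site $2l$ with phase $1$. As $X\to x_{2l+1}$, its argument $p_{2l}$ tends to $-k_+$ from below. The medium $j$ is not the slow one, so $q_j\ne0$ and $s_j^f(\alpha_j)$ is meromorphic there. By (\ref{eq:refl}), this term branches.

Any other term at $2l$ has phase $-1$. Its argument tends to $+k_+$, where $U_f$ and $V_f$ are meromorphic. Moreover, $x_{2l+1}>x_u$ for all $u\le2l$. So neither the terms at smaller sites nor the coefficients branch at $x_{2l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in case a)]
Take $\Im\theta>0$, with $0<\Re\theta<\pi/2$ or $\pi/2<\Re\theta<\pi$, whichever corresponds to the upper $X$-half-plane. Then
\[
D(\theta)=s_1^b\big(-(\theta-\pi/2)\big)-s_1^a(\theta-\pi).
\]
The first term is at the site $v_0+1$ and has $t_{v_0+1}+\mu\ge t_{v_0}+2$. The second is at $v_0$ and has rank at most $t_{v_0}+1$. So $D$ has a front. By Lemma~\ref{lem:front}\,a), it has branches with arbitrarily large fronts.

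Given $r$, choose $x_*$ so large that all loops in the half-plane $\Re X>x_*$ lift to remote loops in the $p$-plane. Let $G$ be the group of these loops, with a base point in the upper half-plane. Let $w=z_L\cdots z_1$ be any non-empty reduced word, each $z_i$ being a letter or the inverse of a letter. We shall assign elements of $G$ to the letters so that $w$ moves a branch of $D$.

Choose a branch $F_0$ whose front exceeds $n(x_0')$ for some $x_0'>x_*$, and put $F_i=z_iF_{i-1}$. We arrange, by induction on $i\ge1$, that $F_i$ has a front $4l+1>n(x_i')$, with $x_{2l+1}>x_i'$. Here $x_i'>x_*$ lies to the right of all real branch points of $F_0,\dots,F_{i-1}$. Each of these functions has finitely many such points, being a finite sum of terms. At the start, every letter is assigned the identity.

Suppose that $F_0,\dots,F_{i-1}$ are constructed, and let $g$ be the current value of $z_i$. Replace this value by $g\sigma^M$, where $\sigma=\sigma(x_{i-1}',x'')\in G$ acts first. The loop $\sigma$ fixes $F_0,\dots,F_{i-2}$, since these functions are meromorphic along $[x_{i-1}',x'']$.

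This change does not affect the earlier steps. An earlier occurrence $z_h=z_i$ prescribes the value of $g$ on $F_{h-1}$, where $h-1\le i-2$. An earlier occurrence $z_h=z_i^{-1}$ prescribes it on $F_h$, and $h\le i-2$ because the word is reduced.

By Lemma~\ref{lem:front}\,a) and b), for large $M$ and $x''$ the front of $F_i=g\sigma^MF_{i-1}$ exceeds that of $F_{i-1}$ by $2M$. We can therefore make it arbitrarily large and congruent to $1$ modulo $4$. This completes the induction.

By Lemma~\ref{lem:front}\,c), the function $wF_0=F_L$ has a branch point that $F_0$ does not have. So $w$ acts non-trivially. This applies to every word $w_m$, and hence $D$ is not tame.
\end{proof}

Let us note a consequence for the Wiener--Hopf problem in two variables \cite{Rad,KL,KA}. Its unknown is the double Laplace transform $\hat u(p,p')$ of the field inside the wedge. For $\omega=i$, integration by parts gives
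\[
(p^2+p'^2-k_2^2)\,\hat u(p,p')=p'U_a(p)-\rho_2V_a(p)+(\text{a polynomial in } p).
\]
Two values of $p'$ determine $U_a$ up to a polynomial. So $\hat u(\cdot,p')$ can be a closed form for at most one value of $p'$.

\section{Conclusion}

The spectral functions of the penetrable wedge have been continued analytically, and the bypasses about their distant branch points have been shown to obey no group law. Every closed form obeys such a law. The problem therefore cannot be solved by finitely many quadratures, scalar Wiener--Hopf factorisations and difference equations of Malyuzhinets type, even if the factors of all algebraic matrices are granted. For a general angle, the cause is the nesting of the square roots of Snell's law. For the right angle, it is the unlimited propagation of branch points by transmission through the faces.

Two limitations should be stated. For angles other than $\pi/2$, the countably many ratios $k_2/k_1$ that are algebraic over $\mathbb{Q}(\cos\vph)$ are not covered. This leaves room for isolated solvable cases, but not for a formula valid on an interval of contrasts. Also, the theorem concerns the operations O1--O5. It does not restrict representations by infinite series, by integral equations, or by integrals whose kernels are not of Cauchy type.

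\appendix

\section{From the boundary value problem to the spectral functions}
\label{app:bvp}

Let $\Im\omega>0$ and $\pi/2<\theta_0<\vph_1-\pi/2$. The incident wave decays exponentially along both faces. The Lax--Milgram lemma then gives a unique solution of (\ref{eq:helm})--(\ref{eq:bc}) for which $u_2$ and the scattered part of $u_1$ belong to $H^1$ of their sectors. By elliptic regularity, these two functions are bounded. Their gradients are bounded at infinity and are $O(r^{\nu-1})$ at the vertex, for some $\nu>0$.

For each of these two functions $u$, put
\begin{equation}
s(\alpha)=\int_0^\infty\Big[\frac1r\,\partial_\theta u-i\omega k_j\sin(\alpha-\theta)\,u\Big]e^{i\omega k_jr\cos(\alpha-\theta)}\,dr .
\label{eq:s}
\end{equation}
Take first $\omega=i$. The integral converges for $|\Re\alpha-\theta|<\pi/2$. By Green's identity it does not depend on $\theta\in[0,\vph_j]$. It therefore defines a holomorphic function in the strip of S1. For the incident wave, the same integral along either face equals $\cot\frac12(\theta_0-\alpha)$. Adding this term in medium~1 gives $s_1$, and S1 follows.

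Evaluating (\ref{eq:s}) at $\theta=0$ and $\theta=\vph_j$, and using (\ref{eq:bc}), gives S2. Here $U_a$ and $-U_b$ are the Laplace transforms of the total field on the faces, and $V_f$ is that of $(\rho_1r)^{-1}\partial_\theta u_1$.

For real $\alpha$ with $|\alpha-\theta|<\pi/2$, the integral (\ref{eq:s}) is holomorphic in $\omega$. By dilation, it is unchanged when $\omega$ is multiplied by a positive number. So it does not depend on $\omega$, and the same functions $s_j$ are obtained in the limit of vanishing absorption.

\section{Critical chains}
\label{app:chains}

Here we prove Lemma~\ref{lem:chains}. Normalise $k_1=1$. The terms of critical chains are algebraic over $\mathbb{Q}(\cos\vph,k_2)$, and the lemma concerns only equalities between such numbers. Since $k_2$ is transcendental over $\mathbb{Q}(\cos\vph)$, we may treat it as an indeterminate. We put $k_2^2=1+\epsilon^2$ and compare Puiseux expansions as $\epsilon\to0$. Recall that neither $\vph$ nor $2\vph$ belongs to $\pi\Z$.

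Write each term as $k\cos\alpha$ in either adjacent medium. We claim that
\[
\alpha=\psi+z\epsilon+o(\epsilon),\qquad \psi\in\vph\Z+\pi\Z,\quad z^2\in\Z .
\]
The chain starts with $\psi\in\pi\Z$ and $z=0$ in medium $j$. A link changes $\psi$ by $\pm\vph$ and preserves $z$. Call a term \emph{grazing} if $\psi\in\pi\Z$. At a non-grazing term, Snell's law preserves $z^2$. At a grazing term, it increases $z^2$ by $1$ on passing from medium~1 to medium~2, and decreases it by $1$ on passing back. This proves the claim. A critical value must be grazing, with $z=0$ in one of the two media.

\emph{Part a).} The term of index $1$ is not grazing. The term of index $2$ is either not grazing, or has $|z^2|=1$ and $|z^2|=2$ in the two media. In both cases the chain can be prolonged with $\pm\psi$ alternating between $\vph$ and $2\vph$ modulo $\pi$. It then never grazes again.

\emph{Part b).} Call a critical chain starting at $\pm k_j$ \emph{extremal} if all its terms of even index are grazing. Along such a chain $|z^2|$ increases by one at each even index. Hence no possible successor of any of its terms is a critical value.

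Let $j'$ be the other medium. An extremal chain of length $n$ makes $\lceil n/2\rceil$ grazing passages from $j$ to $j'$ before its last link, and none in the opposite direction. The end of a chain determines $\psi$ up to sign and modulo $2\pi$, and it determines $z^2$ in the last link. A shorter chain with the same last medium has fewer passages from $j$ to $j'$, so it cannot have the same end. A chain of the same length with the same end must be extremal. It remains to distinguish one extremal chain from all the others.

Put $\eta^2=k_{j'}^2/k_j^2-1$. Up to a common sign, the terms of an extremal chain are
\[
p_{2l-2}=k_{j'}\cos\beta_l,\qquad
p_{2l-1}=k_{j'}\cos(\vph+\beta_l)=k_j\cos(\vph+\beta_l'),\qquad
p_{2l}=k_j\cos\beta_l',
\]
with small angles $\beta_l,\beta_l'$. Snell's law gives $\beta_1^2=\eta^2+O(\eta^4)$ and
\[
\beta_l'=\beta_l-\tfrac12\eta^2\cot\vph+O(\eta^3),\qquad
\beta_{l+1}^2=\beta_l'^2+\eta^2+O(\eta^4).
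\]
Thus $\beta_l=e_l\sqrt l\,\eta+O(\eta^2)$, where the free signs $e_l=\pm1$ label the chain, and
\[
\beta_{l+1}^2=(l+1)\eta^2-\eta^3\cot\vph\sum_{h=1}^le_h\sqrt h+O(\eta^4).
\]
Since $\cos\vph\ne0$, the end of the chain determines the common sign. For $n=2l$ it also determines $\beta_{l+1}^2$, and hence $\sum_{h\le l}e_h\sqrt h$. For $n=2l-1$ it determines $\beta_l$, and hence $e_l$ and $\sum_{h<l}e_h\sqrt h$. These sums take their largest values only when all $e_h=1$. The chain starting at $k_j$ with all $e_h=1$ therefore has the required properties.

\section{Non-vanishing of the diffraction coefficient}
\label{app:nonzero}

Suppose that $D\equiv0$. The strip of S1 for $s_1$ is wider than $2\pi$. So $s_1$ extends to a $2\pi$-periodic meromorphic function with finitely many poles per period. By (\ref{eq:face}), the functions $U_f,V_f$ are then meromorphic in the whole plane, with finitely many poles, and (\ref{eq:face}) holds everywhere.

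The pair $(U_a,V_a)$ has a pole at $p_0=k_1\cos\theta_0$. Whenever $(U_f,V_f)$ has a pole at $k_j\cos\alpha$, the function $s_j^f$ has a pole at $\alpha$ or $-\alpha$, because $q_jU_f$ and $\pm\rho_jV_f$ are its odd and even parts. The pair belonging to the other face then has a pole at a point linked to $k_j\cos\alpha$ by medium $j$. We obtain an infinite chain of poles starting at $p_0$, and it takes only finitely many values.

For $\vph=\pi/2$ this is impossible, since $p_{2n}^2=p_0^2+n(k_1^2-k_2^2)$ when the first link is by medium~2. In case b), we must have $p_m=p_n$ for some $m<n$. By Lemma~\ref{lem:wreath}, no function of the tree is identically equal to one of its ancestors. So each such equation has finitely many solutions $p_0$, and only countably many $\theta_0$ are possible.

\begin{thebibliography}{99}

\bibitem{Abe} M. Ab\'ert. Group laws and free subgroups in topological groups. \emph{Bull. London Math. Soc.} 37 (2005), 525--534.

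\bibitem{AS} R. C. Assier, A. V. Shanin. Analytical continuation of two-dimensional wave fields. arXiv:2008.10673 (2020).

\bibitem{BLG} V. M. Babich, M. A. Lyalinov, V. E. Grikurov. \emph{Diffraction Theory: The Sommerfeld--Malyuzhinets Technique}. Alpha Science, 2008.

\bibitem{Bud} B. V. Budaev. \emph{Diffraction by Wedges}. Longman, 1995.

\bibitem{CL} J.-P. Croisille, G. Lebeau. \emph{Diffraction by an Immersed Elastic Wedge}. Lecture Notes in Mathematics 1723, Springer, 1999.

\bibitem{DL} V. Daniele, G. Lombardi. The Wiener--Hopf solution of the isotropic penetrable wedge problem: diffraction and total field. \emph{IEEE Trans. Antennas Propag.} 59 (2011), 3797--3818.

\bibitem{Kho} A. Khovanskii. \emph{Topological Galois Theory}. Springer, 2014.

\bibitem{KOZ} L. Knockaert, F. Olyslager, D. De Zutter. The diaphanous wedge. \emph{IEEE Trans. Antennas Propag.} 45 (1997), 1374--1381.

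\bibitem{KL} E. A. Kraut, G. W. Lehman. Diffraction of electromagnetic waves by a right-angle dielectric wedge. \emph{J. Math. Phys.} 10 (1969), 1340--1348.

\bibitem{KA} V. D. Kunz, R. C. Assier. Diffraction by a right-angled no-contrast penetrable wedge: analytical continuation of spectral functions. \emph{Quart. J. Mech. Appl. Math.} 76 (2023), 211--241.

\bibitem{Mal} G. D. Malyuzhinets. Excitation, reflection and emission of surface waves from a wedge with given face impedances. \emph{Sov. Phys. Dokl.} 3 (1958), 752--755.

\bibitem{Mat} J. Matuzas. A non-reciprocal elliptic spectral solution of the right-angle penetrable wedge transmission problem. arXiv:2601.07070 (2026); see also arXiv:2601.04183.

\bibitem{NAA} M. A. Nethercote, R. C. Assier, I. D. Abrahams. High-contrast approximation for penetrable wedge diffraction. \emph{IMA J. Appl. Math.} 85 (2020), 421--466.

\bibitem{Odo} R. W. K. Odoni. The Galois theory of iterates and composites of polynomials. \emph{Proc. London Math. Soc.} 51 (1985), 385--414.

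\bibitem{Rad} J. Radlow. Diffraction by a right-angled dielectric wedge. \emph{Int. J. Engng Sci.} 2 (1964), 275--290.

\bibitem{Raw} A. D. Rawlins. Diffraction by, or diffusion into, a penetrable wedge. \emph{Proc. R. Soc. A} 455 (1999), 2655--2686.

\bibitem{Som} A. Sommerfeld. Mathematische Theorie der Diffraction. \emph{Math. Ann.} 47 (1896), 317--374.

\end{thebibliography}

\end{document}
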